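\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\cD}{\mathcal D}
\newcommand{\bC}{\mathbf C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp constants in the weak $A_1$ estimates]{On the sharp constants in the weak $A_1$ estimates of the martingale and Hilbert transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best constant in the weak type $(1,1)$ inequality for dyadic martingale transforms, over all weights with $[w]_{A_1}\le Q$, is shown to be $\frac4{8-e}Q\log Q+O(Q)$. We find its dependence on $[w]_{A_\infty}$ with the same precision. For the Hilbert transform the best constant is $(\frac1\pi+o(1))Q\log Q$.
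\end{abstract}
\maketitle

\section{End-point estimates. Notation and results}

The norm of a singular operator from $L^1(w)$ to $L^{1,\infty}(w)$ can grow faster than the $A_1$ characteristic of $w$. The order of this growth is known. Here we find its exact asymptotics for the two basic operators.

Test functions are real valued. The letters $c,C$ denote positive absolute constants, and $X\lesssim Y$ means $X\le CY$.

\subsection{The martingale transform}
Let $\cD=\bigcup_{n\ge0}\cD_n$ be the dyadic lattice of $I=[0,1)$, let $\av\vf J$ be the average of $\vf$ over $J$, and let $\Delta_J\vf$ be the martingale difference on $J$. A martingale transform is an operator
$$
T\vf=\sum_{J\in\cD}\eps_J\Delta_J\vf,\qquad|\eps_J|\le1.
$$
With $M$ the dyadic maximal operator and $w(S)=\int_Sw$, put
$$
[w]_{A_1}=\Big\|\frac{Mw}w\Big\|_\infty,\qquad
[w]_{A_\infty}=\sup_{J\in\cD}\frac1{w(J)}\int_JM(w\chi_J)\le[w]_{A_1}.
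$$
Let $\bC(Q,N)$ be the least constant such that
\begin{equation}\label{weak}
\la\,w\{T\vf\ge\la\}\le\bC(Q,N)\int_I|\vf|w
\end{equation}
for all $T$, $\vf$, $\la>0$ and all weights with $[w]_{A_1}\le Q$, $[w]_{A_\infty}\le N$. Then $\bC(Q)=\bC(Q,Q)$ is the best constant under the $A_1$ condition alone.

The bound $\bC(Q)\lesssim Q\log(eQ)$ is due to Lerner, Ombrosi and P\'erez \cite{LOP2}, and its refinement $Q\log(eN)$ to Hyt\"onen and P\'erez \cite{HP}. Nazarov, Reznikov, Vasyunin and Volberg \cite{NRVV} proved that $\bC(Q)\ge\frac1{515}Q(\log Q)^{1/3}$ for $Q\ge4$. Ivanisvili and Volberg \cite{IV}, following Lerner, Nazarov and Ombrosi \cite{LNO}, raised this to $cQ\log Q$, and Os\k{e}kowski \cite{O1} gave explicit examples. These results determine $\bC(Q)$ up to a constant factor. We prove the following.

\begin{theorem}\label{main}
Let $\kappa=\dfrac4{8-e}=0.7573\ldots$ For all $Q,N\ge1$,
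$$
\Big|\,\bC(Q,N)-\kappa\,Q\log\min\{Q,\,N\log(eN)\}\Big|\le CQ.
$$
In particular,
$$
\bC(Q)=\frac4{8-e}\,Q\log Q+O(Q).
$$
The same holds if $T\vf$ is replaced by $|T\vf|$ in \eqref{weak}, or if only $\eps_J=\pm1$ is allowed.
\end{theorem}

Thus a second term $\kappa Q\log\log N$ is present when $N\log N\le Q$, while $\bC(Q)$ has no term between $Q\log Q$ and $Q$.

\subsection{The problem of Muckenhoupt and Wheeden}
The question was first asked for the Hilbert transform $Hf(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(y)}{x-y}\,dy$. In this context $M$ is the uncentered Hardy--Littlewood operator on $\bR$, and $[w]_{A_1}=\|Mw/w\|_\infty$. Reguera and Thiele \cite{RT} showed that $H$ need not map $L^1(Mw)$ to $L^{1,\infty}(w)$. By \cite{LOP2} and \cite{LNO}, the quantity
$$
\bC_H(Q)=\sup_{[w]_{A_1}\le Q}\|H\|_{L^1(w)\to L^{1,\infty}(w)}
$$
is comparable to $Q\log(eQ)$.

\begin{theorem}\label{hilb}
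For all $Q\ge1$,
$$
-CQ\le\bC_H(Q)-\frac1\pi\,Q\log Q\le CQ\,(\log(eQ))^{2/3}.
$$
\end{theorem}

We do not find $\bC(Q)$ or $\bC_H(Q)$ exactly for a fixed $Q>1$, and we do not claim that the exponent $2/3$ in the remainder is optimal.

\subsection{Plan of the paper}
Section~\ref{unw} treats an unweighted problem in which $\kappa$ appears. The upper and lower bounds of Theorem~\ref{main} are proved in Sections~\ref{above} and~\ref{below}. Section~\ref{H} contains the proof of Theorem~\ref{hilb}.

\section{Unweighted estimate for the transform of a positive martingale}\label{unw}

Put $\mu=1/\kappa=2-e/4$, so that $1<\mu<4/3$. We shall see that for $g\ge0$ the ratio $Tg/Mg$ has an exponential tail with the exact rate $\mu$.

\subsection{A function on a strip}
For $b\in\{\kappa,1\}$, $0\le g\le2b$ and $h\in\bR$ let
$$
B_b(g,h)=p\,e^{-p+h/b},\qquad p=\frac{\min(g,2b-g)}b.
$$
Up to an affine change of variables, this expression comes from Burkholder's tail estimate for transforms of bounded martingales \cite{Bu}. The width of the strip is chosen so that the factor in (iii) below is exactly $2$.

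\begin{lemma}\label{strip}
\textup{(i)} $B_b$ is concave in all directions with $|dh|\le|dg|$. It is affine in the direction $dh=dg$ for $g\le b$, and in the direction $dh=-dg$ for $g\ge b$.

\textup{(ii)} The mean of the two values $B_b(b\pm\eta,h\pm\eta)$ is $(1+O(\eta^3))B_b(b,h)$.

\textup{(iii)} If $\frac12\le g\le1$ and $0\le d\le g$, then
$$
B_\kappa(g-d,h+d)\le2B_\kappa(g,h),\qquad B_1(g-d,h+d)\le\tfrac e2B_1(g,h).
$$
The first inequality is an equality for $g=1$, $d=1-\kappa/2$.
\end{lemma}

\begin{proof}
The function is $C^1$. On either half of the strip, its second derivative in $p$ along a line with $dh=\theta b\,dp$, $|\theta|\le1$, is
$$
-(1-\theta)\big(2-p(1-\theta)\big)e^{-p+h/b}\le0.
$$
This gives (i). The factor in (ii) is $\frac12(1-s)(1+e^{2s})$ with $s=\eta/b$.

For (iii), write $B_b(g,h)=F(g)e^{(g+h)/b}$. Here $F(g)=\frac gbe^{-2g/b}$ for $g\le b$, and $F(g)=e^{-2}(2-\frac gb)$ for $g\ge b$. The function $F$ attains its maximum $1/(2e)$ at $b/2$ and decreases afterwards. Hence
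$$
\frac{F(g-d)}{F(g)}\le\frac{F(b/2)}{F(1)}=\frac e{2(2-1/b)},
$$
which equals $2$ for $b=\kappa$ and $e/2$ for $b=1$.
\end{proof}

\subsection{Main inequality}
We add a variable $v>0$ for the running maximum and consider points $x=(g,h,v)$ with $0\le g\le v$. A \emph{splitting} of $x$ is a pair
$$
x^\pm=(g^\pm,h^\pm,v^\pm)=\big(g\pm d,\ h\pm\eps d,\ \max(v,g\pm d)\big),\qquad0\le d\le g,\quad|\eps|\le1.
$$
Note that $v^-=v\le v^+\le2v$. Let
$$
W(x)=v\,(B_\kappa+B_1)(g/v,h/v).
$$
This function is comparable to $g(e^{\mu h/v}+e^{h/v})$.

\begin{lemma}\label{mi}
For every splitting, $\frac12\big(W(x^+)+W(x^-)\big)\le W(x)+C(v^+-v)$.
\end{lemma}

\begin{proof}
By homogeneity let $v=1$, and put $u=g+d$. If $u\le1$, apply Lemma~\ref{strip}(i).

Let $1<u\le3/2$. For $1\le s\le u$ the point $u/s$ lies in $[1,3/2]$, a compact subset of $(0,2b)$. Therefore, with $t=h^+/(bs)$,
$$
\frac d{ds}\big[sB_b(u/s,h^+/s)\big]\le B_b(u/s,0)\,e^t(C-t)\le C'.
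$$
Hence $W(x^+)\le(B_\kappa+B_1)(u,h^+)+C(u-1)$, and Lemma~\ref{strip}(i) applies again.

Let $u>3/2$. Then $g>3/4$, and Lemma~\ref{strip}(iii) gives
$$
\tfrac12W(x^-)\le B_\kappa(g,h)+\tfrac e4B_1(g,h)\le W(x)-ce^h.
$$
Since $2\mu/3<1$, we have $\frac12W(x^+)\le C(1+e^{2\mu h/3})\le ce^h+C'$ with the same $c$. As $v^+-v>1/2$, the lemma follows.
\end{proof}

\subsection{Supersolution}
The function $W$ vanishes at $g=0$, so it has to be modified to majorize $(h-Kv)_+$.

\begin{lemma}\label{super}
There are an absolute constant $K_*$ and functions $U_K$, $K\ge K_*$, such that
\begin{itemize}
\item[(a)] $U_K(x)\ge(h-Kv)_+$\textup;
\item[(b)] $U_K(x)\lesssim g\,e^{h/v-K}$ if $h\le(K-1)v$\textup;
\item[(c)] $\frac12\big(U_K(x^+)+U_K(x^-)\big)\le U_K(x)+Ce^{-\mu K}(v^+-v)$ for every splitting\textup;
\item[(d)] $U_{K'}(g,h',v)\le U_K(g,h,v)$ if $K_*\le K'\le K$ and $h'\le h-2(K-K')v$.
\end{itemize}
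\end{lemma}

\begin{proof}
Write $t=h-Kv$ and
$$
R_K(x)=\tfrac12\Big(t+\sqrt{t^2+g(4v-g)}\Big),\qquad W_K=Ae^{-\mu K}W.
$$
For $t\le-v$ the function $R_K$ is comparable to $gv/|t|$. Fix an absolute $A$ such that $W_K\ge R_K$ for $-2v\le t\le-v$. For $t\le0$ we have $W_K\lesssim ge^{t/v}$. So we can fix $K_*\ge8$ such that $W_K\le R_K$ whenever $K\ge K_*$ and $h\le\frac34Kv$. Define
$$
U_K=\min(W_K,R_K)\ \text{ if }t\le-v,\qquad U_K=R_K\ \text{ if }t>-v.
$$
Properties (a) and (b) are immediate. Passing from $(K,h)$ to $(K',h')$ as in (d) increases none of $t$, $R_K$, $W_K$. This proves (d).

If $t\le-2v$ and $U_K(x)=W_K(x)$, then $h^\pm\le(K-1)v^\pm$. So $U_K(x^\pm)\le W_K(x^\pm)$, and (c) follows from Lemma~\ref{mi}.

In all other cases $U_K(x)=R_K(x)$ and $h>\frac34Kv$. For fixed $v$, the radicand in $R_K$ is nonnegative on $0\le g\le2v$ and concave in the directions $|dh|\le|dg|$. Thus $R_K$ is concave in these directions. Since $U_K\le R_K$, it remains to check that $R(s)=R_K(g^+,h^+,s)$ does not increase on $[v,v^+]$. Differentiating the identity
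$$
R(R-h^++Ks)=g^+(s-g^+/4),
$$
we see that $R'$ has the sign of $g^+-KR$. By the same identity, $R\ge g^+/K$ is equivalent to $h^+\ge g^+(K/4+1/K)$. This holds because $h^+\ge(\frac34K-1)v$, $g^+\le2v$ and $K\ge8$.
\end{proof}

Suppose that a dyadic process $x_n=(g_n,h_n,v_n)$ moves by splittings between bounded stopping times $\sigma\le\sigma'$, and that the set $S$ is determined at time $\sigma$. Summing (c), we obtain
\begin{equation}\label{ind}
\int_SU_K(x_{\sigma'})\le\int_SU_K(x_\sigma)+Ce^{-\mu K}\int_S(v_{\sigma'}-v_\sigma).
\end{equation}

\subsection{Test functions}
The next lemma shows that the rate $\mu$ is attained.

\begin{lemma}\label{block}
For every $K\ge1$ there are dyadic step functions $f,g$ on $I$ and a transform $T$ with $\eps_J=\pm1$ such that
\begin{itemize}
\item[(i)] $\int g=1$, the values of $g$ lie in $\{0\}\cup(1,2]$, $Mg=\max(g,1)$, and all nonzero dyadic averages of $g$ are at least $\kappa/2$\textup;
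\item[(ii)] $fg=0$, $\int f=0$, $\int|f|=1$, $\int f^2\lesssim e^{\mu K}$ and $\int g\,Tf\ge K$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\eta=2^{-j}\kappa$ with $j$ large. Start a dyadic martingale at $(g,h)=(1,0)$, and let it move to $(g\pm d,h\pm\eps d)$ according to the table
$$
\begin{array}{c|cccc}
&0<g<\kappa&g=\kappa&\kappa<g<1&g=1\\\hline
d&\min(g,\kappa-g)&\eta&\min(g-\kappa,1-g)&1-\kappa/2\\
\eps&1&1&-1&-1
\end{array}
$$
Stop when $g=0$, or $g>1$, or $h\ge K+1$. The values of $g$ below $\kappa$ have the form $\kappa-2^i\eta$, so they are $0$ or at least $\kappa/2$.

Since $0\le g\le2$, we have $\bE\sum d^2\le4$. A step from $g\notin\{\kappa,1\}$ lands in $\{0,\kappa,1\}$ with probability at least $1/2$. So almost every infinite trajectory has infinitely many steps with $d\ge\eta$. It follows that the process stops almost surely.

Consider the quantity $B_\kappa(g,h)$, replaced by $0$ when $g>1$. It is bounded by $Ce^{\mu K}$. By Lemma~\ref{strip}, its mean is preserved by all steps except those from $g=\kappa$, where it changes by $O(e^{\mu K}\eta d^2)$. If $S$ is the event of stopping with $0<g\le1$, we obtain
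$$
B_\kappa(1,0)\le Ce^{\mu K}(|S|+\eta).
$$
For small $\eta$ this gives $|S|\ge ce^{-\mu K}$. On $S$ we have $h\ge K+1$.

Cut the process at a finite time by which half of $S$ has occurred. Wherever $0<g\le1$, continue with $d=g$, $\eps=1$, until $g=0$ or $g>1$. This takes at most two steps. The resulting function $g$ satisfies (i), and $h=Tg$, the unused signs being $1$. The set $F=\{g=0,\ h\ge K\}$ has measure at least $|S|/4$.

The function $f=\chi_F/|F|$ satisfies $\int g\,Tf=\int fh\ge K$, and all of (ii) except $\int f=0$. To get this last property, put a rescaled copy of $(f,g,\eps)$ on one half of $I$ and a copy of $(-f,g,-\eps)$ on the other.
\end{proof}

\section{Weak weighted estimate of the martingale transform}\label{above}

\subsection{The goal and the idea of the proof}
For a function $F$, let $F_n$ be its conditional expectation on $\cD_n$, and put $\Delta F_n=F_{n+1}-F_n$. Thus $TF=\sum\eps_n\Delta F_n$, where $\eps_n$ is constant on the intervals of $\cD_n$. Fix $w$ with $[w]_{A_1}\le Q$ and $[w]_{A_\infty}\le N$, and let $v_n=\max_{i\le n}w_i$. Put
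$$
L=\min\{Q,N\log(eN)\},\qquad K=\kappa\log L+C_0,
$$
with a large absolute $C_0$. Since $K\le(2+C_0)\log(eN)$, we have
\begin{equation}\label{K}
e^{\mu K}\ge\min(Q,NK).
\end{equation}
As in \cite{LOP2}, the weak type inequality will come from a dual estimate.

\begin{prop}\label{dual}
Let $E\subset I$, $|g|\le w\chi_E$ and $h=Tg$. Let $\tau$ be a bounded stopping time such that $(\chi_E)_n\le\frac14$ for $n<\tau$. Then
$$
\int\big(|h_\tau|-(K+32)v_\tau\big)_+\lesssim\frac{w(E)}K.
$$
\end{prop}

The factor $1/K$ requires more than one application of \eqref{ind}. While $|g_n|/w_n$ stays away from $1$, we can afford a larger parameter in $U_K$. Once this ratio is close to $1$, little mass is left outside $E$, and the $A_1$ condition restricts the further growth of $v_n$. We begin with the second fact.

\begin{lemma}\label{growth}
Let $E,\tau$ be as in Proposition~\ref{dual}, and let $S\subset\{\sigma<\tau\}$ be determined at a stopping time $\sigma$. If $s\ge1/K$ and $w(S\setminus E)\le s\,w(S)$, then
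$$
e^{-\mu K}\int_S(v_\tau-v_\sigma)\le2s\,w(S).
$$
\end{lemma}

\begin{proof}
On a stopping interval $J$ of $\sigma$ we have $v_\tau-v_\sigma\le M(w\chi_J)$. So the integral is at most $Nw(S)$. On a stopping interval $J\subset S$ of $\tau$ we have $|E\cap J|\le|J|/2$ and $v_\tau\le Qw$, whence $v_\tau|J|\le2Qw(J\setminus E)$. So the integral is also at most $2Qs\,w(S)$. Now use \eqref{K}.
\end{proof}

\subsection{Proof of Proposition \ref{dual}}
We may assume $w(E)>0$. Since $T$ can be replaced by $-T$, it is enough to treat $h_\tau$ in place of $|h_\tau|$.

\subsubsection{The times when $E$ carries little weight}
For $l\ge10$ let
$$
\alpha_l=\tau\wedge\min\{n:(w\chi_E)_n>2^{-l}w_n\},\qquad S_l=\{\alpha_{l+1}<\alpha_l\}.
$$
Then $\alpha_l=0$ for large $l$, and $w(S_l)\le2^{l+1}w(E)$. Let $g'$ be the positive or the negative part of $g$, and let $h'=\pm Tg'$ be its contribution to $h$. On $S_l$ we have $g'_n\le2^{1-l}v_n$ for $\alpha_{l+1}\le n\le\alpha_l$, because a nonnegative dyadic martingale at most doubles in one step.

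Apply \eqref{ind} to $U_{lK}$ and the pair $(g'_n,h'_n-h'_{\alpha_{l+1}})$, starting the third coordinate at $2^{1-l}v_{\alpha_{l+1}}$. That coordinate never exceeds $2^{1-l}v_n$. By (a), (b) and Lemma~\ref{growth} with $s=1$,
\begin{align*}
\int_{S_l}\big(h'_{\alpha_l}-h'_{\alpha_{l+1}}-lK2^{1-l}v_{\alpha_l}\big)_+
&\lesssim e^{-lK}w(E)+e^{-\mu(l-1)K}2^{-l}w(S_l)\\
&\lesssim e^{-(l-1)K}w(E).
\end{align*}
Put $\sigma_0=\alpha_{10}$. Since $2\sum_{l\ge10}l2^{1-l}<1/10$, summation gives
\begin{equation}\label{early}
\int\Big(h_{\sigma_0}-\frac K{10}v_{\sigma_0}\Big)_+\lesssim e^{-K}w(E).
\end{equation}
This settles the set $\{\sigma_0=\tau\}$. From now on we work on $\Omega=\{\sigma_0<\tau\}$, for which $w(\Omega)\le2^{10}w(E)$.

\subsubsection{Decomposition of the remaining times}
The ratio $r_n=g_n/w_n$ is a martingale with respect to $w\,dx$, and $|r_n|\le1$. Put $s_k=2^{-k}$ and $a_k=Ks_k/40$, and choose $m$ with $8\le a_m<16$. Define
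$$
\sigma_k=\tau\wedge\min\{n\ge\sigma_0:|r_n|\ge1-s_k\}\quad(1\le k\le m),\qquad\sigma_{m+1}=\tau.
$$
We use the identity $\Delta g_n=r_n\Delta w_n+w_{n+1}\Delta r_n$, which is the usual passage to weighted Haar functions (cf.\ \cite{NTV}). It gives $h_{\sigma_{k+1}}-h_{\sigma_k}=Y^k+Z^k$, where
$$
Y^k=\sum_{\sigma_k\le n<\sigma_{k+1}}\eps_nr_n\Delta w_n,\qquad
Z^k=\sum_{\sigma_k\le n<\sigma_{k+1}}\eps_nw_{n+1}\Delta r_n.
$$
Let $X_0=\frac K{10}v_{\sigma_0}$ and $X_{k+1}=X_k+Y^k+a_kv_{\sigma_{k+1}}$. Then
\begin{equation}\label{dec}
h_\tau\le X_{m+1}+(h_{\sigma_0}-X_0)_++\sum_{k=0}^m(Z^k-a_kv_{\sigma_{k+1}})_+.
\end{equation}

\subsubsection{The terms $Z^k$}
Fix $k$ and write $a=a_k$. Let $Z_n$, $\sigma_k\le n\le\sigma_{k+1}$, be the partial sums of $Z^k$, with $Z_{\sigma_k}=0$. They form a martingale for Lebesgue measure. Its increments take opposite values on two siblings, and $w_{n+1}\le w_n$ on one of them. Hence $|\Delta Z_n|\le2v_n$.

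The sequence $v_n$ is nondecreasing and $w_{n+1}\le2v_n$. So for stopping times $\sigma_k\le\sigma\le\sigma'\le\sigma_{k+1}$,
\begin{equation}\label{L2}
\begin{aligned}
\int\frac{(Z_{\sigma'}-Z_\sigma)^2}{v_{\sigma'}}
&\le\int\sum_{\sigma\le n<\sigma'}\frac{(\Delta Z_n)^2}{v_n}\\
&\le2\int\sum_{\sigma\le n<\sigma'}(\Delta r_n)^2w
\le2\int_{\{\sigma<\sigma'\}}(1-r_\sigma^2)\,w.
\end{aligned}
\end{equation}
Let $G$ be the set where $Z_n>\frac a2v_n$ for some $n$. Let $\theta$ be the first such $n$, with $\theta=\sigma_{k+1}$ off $G$. By \eqref{L2},
$$
\frac{a^2}4w(G)\le\frac{a^2}4\int_Gv_\theta\le\int\frac{Z_\theta^2}{v_\theta}\le4s_kw(\Omega).
$$
Since $a\ge8$, we have $Z_\theta\le\frac34av_\theta$. Using $(z-y)_+\le z^2/(4y)$ and \eqref{L2} once more, we get
$$
\int(Z^k-av_{\sigma_{k+1}})_+\le\int\frac{(Z^k-Z_\theta)^2}{a\,v_{\sigma_{k+1}}}\le\frac2aw(G)\le\frac{32s_k}{a^3}w(\Omega).
$$
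As $s_k=40a_k/K$ and $\sum a_k^{-2}\le1$, it follows that
\begin{equation}\label{Z}
\sum_{k=0}^m\int(Z^k-a_kv_{\sigma_{k+1}})_+\lesssim\frac{w(E)}K.
\end{equation}

\subsubsection{The terms $Y^k$}
Put $\gamma_k=1+(s_k-s_m)/2\in[1,\frac32]$ and $K_k=K+a_k$. Then $\gamma_m=1$, and $\gamma_k|r_n|\le1$ for $\sigma_k\le n<\sigma_{k+1}$. So $\gamma_kY^k$ is a martingale transform of $w$. Let
\begin{align*}
P_k&=\int_\Omega U_{K_k}(w_{\sigma_k},\gamma_kX_k,v_{\sigma_k}),\\
P_k'&=\int_\Omega U_{K_k}\big(w_{\sigma_{k+1}},\gamma_k(X_k+Y^k),v_{\sigma_{k+1}}\big).
\end{align*}
On $S=\{\sigma_k<\tau\}$ we have $(w\chi_E)_{\sigma_k}\ge|g_{\sigma_k}|\ge(1-s_k)w_{\sigma_k}$. Thus Lemma~\ref{growth} applies with $s=s_k$, and \eqref{ind} gives
$$
P_k'\le P_k+Ce^{-a_k}s_kw(\Omega).
$$

To compare $P_{k+1}$ with $P_k'$ for $k<m$, write $X=X_k+Y^k$ and $v=v_{\sigma_{k+1}}$. Where $X\ge Kv/4$, we have
$$
\gamma_kX-\gamma_{k+1}X_{k+1}\ge\frac{s_k}4X-\frac32a_kv\ge a_kv=2(K_k-K_{k+1})v,
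$$
and (d) applies. Where $X<Kv/4$, we have $\gamma_{k+1}X_{k+1}\le Kv/2$, and (b) applies. Therefore
$$
P_{k+1}\le P_k'+Ce^{-K/2}w(\Omega).
$$
Also $P_0\lesssim e^{-K/2}w(\Omega)$ by (b). We add these inequalities and use (a):
$$
\int_\Omega\big(X_{m+1}-(K+2a_m)v_\tau\big)_+\le P_m'
\lesssim\Big((m+1)e^{-K/2}+\frac1K\sum_ka_ke^{-a_k}\Big)w(\Omega).
$$
The right side is at most $Cw(E)/K$. Together with \eqref{early}, \eqref{dec} and \eqref{Z}, this proves Proposition~\ref{dual}.\qed

\subsection{The upper bound in Theorem \ref{main}}
We prove the stronger inequality
\begin{equation}\label{FS}
\la\,w\{|T\vf|\ge\la\}\le(K+C)\int|\vf|\,Mw.
\end{equation}
By almost everywhere convergence of martingale transforms, we may assume that $\eps_n=0$ for $n\ge n^*$. Put $\psi=T\vf$ and $E=\{|\psi|\ge\la,\ M\vf\le\la\}$. The Fefferman--Stein inequality $\la w\{M\vf>\la\}\le\int|\vf|Mw$ leaves only $E$ to consider. We assume $|E|>0$.

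Let $\tau$ be the first $n$ for which $|\vf|_n>\la$, or $(\chi_E)_n>\frac14$, or $n=n^*$. Then $|\vf_\tau|\le2\la$. We claim that on every stopping interval $J$ with $|E\cap J|>0$,
$$
|\psi_\tau|\ge\la-16\av{|\vf|}J.
$$
Indeed, either $\tau=n^*$ and $\psi_\tau=\psi$ on $J$, or $|E\cap J|>|J|/4$. In the second case, if $t=\la-|\psi_\tau|>0$, the claim follows from the unweighted inequality $t|\{x\in J:|\psi-\av\psi J|\ge t\}|\le4\int_J|\vf|$ (see \cite{Bu} or \cite[Section 2]{NRVV}).

Take $g=\operatorname{sign}(\psi_\tau)w\chi_E$ and $h=Tg$. Then $\int g\psi_\tau=\int\vf_\tau h_\tau$. The claim and Proposition~\ref{dual} give
$$
\la w(E)\le\int\vf_\tau h_\tau+16\int|\vf|v_\tau\le(K+48)\int|\vf|Mw+\frac CK\la w(E).
$$
If $C_0$ is large, the last term can be absorbed, and \eqref{FS} follows. Since $Mw\le Qw$, the upper bound is proved.

\section{Logarithmic blow-up}\label{below}

We iterate the test functions of Lemma~\ref{block}. The scheme of repeating one block and reading the result as a sum of independent variables appears in Os\k{e}kowski's work \cite{O2}; compare also \cite{O1}. To lose only $O(Q)$, we stop the sum when it reaches the required level.

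\subsection{A stopped random walk}

\begin{lemma}\label{walk}
Let $K\ge7$ and $\Lambda\le Q$. Let $S_n$ be a random walk started at $0$ whose independent, identically distributed steps satisfy $\bE\xi\ge K$ and $\bE\xi^2\le\Lambda$. Suppose that at each step the walk is killed with probability at most $1/Q$, possibly depending on the step. Stop it when it is killed, when $S_n>\Lambda$, or when $n=n_0=\lceil2\Lambda/K\rceil$. Let $p$ be the probability of ending alive above $\Lambda$, and let $\ell$ be the mean number of steps. Then $\Lambda p/\ell\ge K-7$.
\end{lemma}

\begin{proof}
Since $\Lambda\ge K^2$, we have $n_0\le3\Lambda/K$. Let $\nu=\min\{n:S_n>\Lambda\}$ for the free walk. Chebyshev's inequality gives $\bP(\nu>n_0)\le n_0/\Lambda\le3/K$. The probability of being killed is at most $n_0/Q\le3/K$. So $p\ge1-6/K$.

Lorden's inequality \cite{Lo} states that $\bE(S_\nu-\Lambda)\le\bE\xi_+^2/\bE\xi$. With Wald's identity it gives $\ell\le\bE\nu\le\frac\Lambda K(1+\frac1K)$. The two bounds imply the lemma.
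\end{proof}

\subsection{The lower bound in Theorem \ref{main}}
We may assume that $L=\min\{Q,N\log(eN)\}$ is large. Put $\Lambda=L/20$ and $K=\kappa\log L-C_1$. Take $f,g,T$ from Lemma~\ref{block} with parameter $K+1$, and let
$$
\omega=\frac1Q+\Big(1-\frac1Q\Big)g.
$$
Then $\int\omega=1$ and $\int|f|\omega=1/Q$. If the absolute constant $C_1$ is large enough, then
$$
\int\omega\,Tf\ge\Big(1-\frac1Q\Big)(K+1)\ge K,\qquad\int(Tf)^2\omega\le2\int f^2\le\Lambda.
$$
Call \emph{leaves} the intervals of a fixed generation on which $f$ and $g$ are constant.

Start with $w=1$, $\vf=\psi=0$, and with $I$ as the only active interval. At each stage, on every active interval, multiply $w$ by a rescaled copy of $\omega$, and add rescaled copies of $f$ and $Tf$ to $\vf$ and $\psi$. The new active intervals are the copies of those leaves on which $g>1$ and the new $\psi$ is at most $\Lambda$. Stop after $n_0$ stages, with $n_0$ as in Lemma~\ref{walk}. Since $\int f=0$ and $\int\omega=1$, no stage alters the earlier martingale differences. In particular, $\psi$ is a $\pm1$ transform of $\vf$.

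Under the probability measure $w\,dx$, the successive leaves are drawn independently with law $\omega\,dx$. So $\psi$ performs the walk of Lemma~\ref{walk}, killed on the leaves where $g=0$. Each active interval $J$ contributes $w(J)/Q$ to $\int|\vf|w$. Hence $\int|\vf|w=\ell/Q$, and
$$
\frac{\Lambda\,w\{\psi\ge\Lambda\}}{\int|\vf|w}\ge Q(K-7)=\kappa Q\log L-CQ.
$$

It remains to check the characteristics of $w$. We have $M\omega=\max(\omega,1)$. By induction, the average of $w$ over an active interval is at least its average over any dyadic ancestor. Thus $Mw=Qw$ where the walk was killed, and $Mw=w$ elsewhere. So $[w]_{A_1}=Q$.

Next, $w\le2^{n_0}$. By Lemma~\ref{block}(i), $\av wJ\ge\kappa/2>1/e$ for every $J\in\cD$ on which $w$ is not constant. For such $J$ the weak type inequality for $M$ gives
$$
\int_JM(w\chi_J)\le w(J)\Big(1+\log\frac{2^{n_0}}{\av wJ}\Big)\le(n_0+2)\,w(J).
$$
For large $L$ we have $K\ge\frac12\log L$, so $n_0\le0.3L/\log L\le0.3N$. Hence $[w]_{A_\infty}\le N$, and Theorem~\ref{main} is proved.\qed

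\section{Weak weighted estimate of the Hilbert transform}\label{H}

In this section $M$ is the uncentered maximal operator. We may assume that $Q$ is large.

\subsection{Two unweighted inequalities}
The first one combines Zygmund's proof of exponential integrability \cite[Chapter VII]{Zy} with the rising sun construction.

\begin{lemma}\label{sun}
If $0\le g\in L^1(\bR)$, $s>0$ and $K\ge1$, then
$$
\int_{\{Mg\le s\}}(|Hg|-Ks)_+\lesssim Ke^{-\pi K}\|g\|_1.
$$
\end{lemma}

\begin{proof}
By homogeneity let $s=1$. First let $u$ be smooth and compactly supported, with $0\le u\le1$. Put $a=\pi-1/K$ and $\Phi=u+iHu$. The function $\cos(a(\Phi-\frac12))-\cos\frac a2-a\Phi\sin\frac a2$ extends analytically to the upper half-plane and is $O(|z|^{-2})$ there. So its integral over $\bR$ vanishes. Taking real parts, we get $\cos\frac a2\int(\cosh(aHu)-1)\le\pi\|u\|_1$. Consequently,
\begin{equation}\label{zyg}
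\int(|Hu|-K)_+\lesssim Ke^{-\pi K}\|u\|_1.
\end{equation}
By Fatou's lemma this holds for all integrable $u$ with $0\le u\le1$.

Now let $G(x)=\int_{-\infty}^xg$ and
$$
G_1(x)=\inf_{t\ge0}\big(G(x-t)+t\big),\qquad G_2(x)=\sup_{t\ge0}\big(G(x+t)-t\big).
$$
These functions are nondecreasing and $1$-Lipschitz, and have the same limits at $\pm\infty$ as $G$. So $u_j=G_j'$ satisfy $0\le u_j\le1$ and $\|u_j\|_1=\|g\|_1$. Moreover $G_1\le G\le G_2$, with equality on $\{Mg\le1\}$. At almost every point $x$ of this set, $G-G_j$ vanishes together with its derivative. Integration by parts then gives
$$
H(g-u_j)(x)=-\frac1\pi\int\frac{(G-G_j)(y)}{(x-y)^2}\,dy.
$$
Thus $Hu_2\le Hg\le Hu_1$ almost everywhere on $\{Mg\le1\}$, and \eqref{zyg} applies.
\end{proof}

The second inequality shows that the sign of $g$ does not affect the main term.

\begin{lemma}\label{sign}
For $g\in L^1(\bR)$ we have $\int\big(|Hg|-|H(|g|)|\big)_+\lesssim\|g\|_1$.
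\end{lemma}

\begin{proof}
It suffices to prove that for $g_1,g_2\ge0$ and $g_0=g_1+g_2$,
$$
\int\big(|Hg_1|+|Hg_2|-|Hg_0|\big)\lesssim\|g_0\|_1.
$$
By Fatou's lemma we may take $g_1,g_2$ smooth, compactly supported and nonzero. Put $m_j=\int g_j$, $G_j=g_j+iHg_j$ and $D=|G_1|+|G_2|-|G_0|\ge0$. The integrand above is at most $D+g_0$.

The functions $G_j$ have positive real part in the upper half-plane. So
$$
\Phi=G_1\log G_1+G_2\log G_2-G_0\log G_0
$$
is analytic there and continuous up to the boundary. At infinity $\Phi=\beta G_0+O(|z|^{-2})$, where $\beta=\sum_{j=1}^2\frac{m_j}{m_0}\log\frac{m_j}{m_0}\ge-\log2$. Hence $\int\operatorname{Re}\Phi=\beta m_0$.

With $\theta_j=\arg G_j$ we have $\operatorname{Re}(G_j\log G_j)=g_j\log|G_j|-|G_j|\theta_j\sin\theta_j$. Also $0\le\frac\pi2-\theta\sin\theta\lesssim\cos\theta$ for $|\theta|\le\frac\pi2$. Therefore
$$
\operatorname{Re}\Phi\le g_0\log\Big(1+\frac D{|G_0|}\Big)-\frac\pi2D+Cg_0\le-\Big(\frac\pi2-1\Big)D+Cg_0,
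$$
where the logarithmic term is read as $0$ if $g_0=0$. Integration gives $\int D\lesssim m_0$.
\end{proof}

\subsection{The estimate from above}
Let $[w]_{A_1}\le Q$ and $K=\frac1\pi\log(Q\log^3Q)$.

\begin{prop}\label{dualH}
If $g\in L^1(\bR)$ and $|g|\le w$, then
$$
\int\big(|Hg|-(K+1)Mg-2w\big)_+\lesssim\|g\|_1.
$$
\end{prop}

\begin{proof}
By Lemma~\ref{sign} we may assume $g\ge0$. We use two known facts. The reverse H\"older inequality of \cite{LOP1} gives $[w^{1+\delta}]_{A_1}\lesssim Q$ for $\delta=c/Q$. Petermichl's theorem \cite{P} states that $\|H\|_{L^2(u)}\lesssim[u]_{A_2}$. Since $[w^{1-\delta}]_{A_1}\le Q$ and $[u^{-1}]_{A_2}\le[u]_{A_1}$, the norm of $H$ on both spaces $L^2(w^{-1\pm\delta})$ is at most $CQ$.

Put $P=2\delta^{-1}\log Q$, $S_l=\{e^{lP}\le w<e^{(l+1)P}\}$ and $g_l=g\chi_{S_l}$. For $|l-m|\ge2$, use the space $L^2(w^{-1+\delta})$ if $m>l$ and $L^2(w^{-1-\delta})$ if $m<l$. This gives
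$$
\|\chi_{S_m}Hg_l\|_{L^2(w^{-1})}\lesssim Qe^{-\delta P(|l-m|-1)/2}\|g_l\|_{L^2(w^{-1})}=Q^{2-|l-m|}\|g_l\|_{L^2(w^{-1})}.
$$
Let $g^m=g_{m-1}+g_m+g_{m+1}$, and define $R=Hg-Hg^m$ on $S_m$. By Young's inequality for sequences,
$$
\int(|R|-w)_+\le\int\frac{R^2}w\lesssim\int\frac{g^2}w\le\|g\|_1.
$$

The function $V=Mg+w/Q$ lies between $w/Q$ and $2Qw$. So $S_m$ is covered by $O(KP)$ sets of the form $\{\frac K{K+1}s<V\le s\}$. On each of them $Mg^m\le s$, and Lemma~\ref{sun} gives
$$
\int_{S_m}\big(|Hg^m|-(K+1)V\big)_+\lesssim K^2Pe^{-\pi K}\|g^m\|_1\lesssim\|g^m\|_1.
$$
It remains to sum over $m$ and to note that $K+1\le Q$.
\end{proof}

By density, take $f$ bounded with compact support. Put $A=K^{1/3}$ and $\|f\|=\int|f|w$. Let $f=f_0+b$ be the Calder\'on--Zygmund decomposition at height $\la/A$, with intervals $J$. Let $\Omega$ be the union of the dilates $(2A+1)J$. The standard estimates are
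$$
|f_0|\le\frac{2\la}A,\qquad\la w(\Omega)\lesssim A^2Q\|f\|,\qquad
\int|f_0|w+\int_{\bR\setminus\Omega}|Hb|w\lesssim Q\|f\|.
$$
Put $E=\{|Hf|\ge\la\}\setminus\Omega$, a bounded set, and $g=\operatorname{sign}(Hf_0)w\chi_E$. An interval that meets both $J$ and $E$ has length at least $A|J|$. Hence $\sup_JMg\le(1+1/A)\inf_JMg$, and so $\int|f_0|Mg\le(1+1/A)Q\|f\|$. By Proposition~\ref{dualH},
\begin{align*}
\la w(E)&\le\int|f_0||Hg|+CQ\|f\|\\
&\le\Big((K+1)\big(1+\tfrac1A\big)+C\Big)Q\|f\|+\frac CA\la w(E).
\end{align*}
Therefore $\la w\{|Hf|\ge\la\}\le(K+CK/A+CA^2)Q\|f\|$. This is the upper bound in Theorem~\ref{hilb}.

\subsection{The estimate from below}
We repeat the construction of Section~\ref{below} with rapidly oscillating blocks, a device that goes back to Bourgain \cite{Bo}. Put $\gamma=2Q/(Q+1)$, and define $1$-periodic functions by
$$
\omega=\gamma\chi_{(0,\frac12)}+\frac\gamma Q\chi_{(\frac12,1)},\qquad
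f=\frac Q{2\gamma}\Big(\chi_{(1-\frac1Q,1)}-\chi_{(\frac12,\frac12+\frac1Q)}\Big).
$$
Then $\int_0^1\omega=1$, $\int_0^1f=0$ and $\int_0^1|f|\omega=1/Q$. Let $\tilde f$ be the conjugate function of $f$. Since $\int_0^{1/2}\cot\pi(x-y)\,dx=\frac1\pi\log|\cot\pi y|$, we have
$$
\int_0^1\tilde f\omega\ge\frac1\pi\log Q-C,\qquad\int_0^1\tilde f^{\,2}\omega\le\gamma\int_0^1f^2\le\frac Q2.
$$
Thus every periodic step function $\xi$ close enough to $\tilde f$ in $L^2(0,1)$ satisfies the assumptions of Lemma~\ref{walk} with respect to $\omega\,dx$, with $\Lambda=Q$ and $K=\frac1\pi\log Q-C-1$. The number $n_0$ does not depend on $\xi$.

Start with $w=1$ and $\vf=\psi=0$ on $\bR$, and with $I$ active at stage $0$. At stage $j<n_0$, leave untouched a margin of length $|J|/(4Q^2)$ at each end of every active interval $J$. Divide the rest of $J$ into $k_j$ equal periods. On each period multiply $w$ by a copy of $\omega$, and add copies of $f$ and $\xi$ to $\vf$ and $\psi$. The active intervals of stage $j+1$ are the intervals of constancy of $\xi$ in the first halves of the periods on which the new $\psi$ is at most $Q$. No interval is active at stage $n_0$.

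Under $w\,dx$ on $I$ we obtain the walk of Lemma~\ref{walk}. It is killed on the margins and on the second halves of the periods, with probability at most $\frac1{2Q^2}+\frac1{Q+1}\le\frac1Q$ per step. Hence $w\{\psi>Q\}\ge p$ and $\int|\vf|w\le\ell/Q$.

For a fixed bounded interval $J$,
$$
\|H(\chi_Jf(k\,\cdot))-\chi_J\tilde f(k\,\cdot)\|_2\to0\qquad(k\to\infty).
$$
For a single nonconstant exponential in place of $f$ this follows from Plancherel's theorem, and the general case follows by approximation. Choosing first $\xi$ and then $k_0,k_1,\dots$ in turn, we make $\|H\vf-\psi\|_2$ arbitrarily small. Since $w\le2^{n_0}$, the measure $w\{|H\vf-\psi|>1\}$ is then arbitrarily small too.

Finally we estimate $[w]_{A_1}$. Given $x$, let $j$ be the first stage at which $x$ lies in no active interval. Then $w(x)\ge\gamma^j/Q$. Before stage $j$ the weight is at most $\gamma^j$ everywhere. Afterwards it changes only inside the periods of stage $j$, and keeps its integral over each of them. An interval $J'\ni x$ cuts at most two such periods. If it meets a period in $J$, then it contains a margin of $J$, so this period has length at most $4Q^2|J'|/k_j$. Thus $Mw(x)\le\gamma^j(1+8Q^2/k_j)$, and $[w]_{A_1}\le Q+1$ when all $k_j\ge8Q^3$.

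We conclude that $\bC_H(Q+1)\ge(Q-1)Qp/\ell\ge(Q-1)(K-7)$. This completes the proof of Theorem~\ref{hilb}.\qed

\end{document}
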